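\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sign}

\title{Discrepancy theory, the center transversal theorem, and halfspace depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to logarithmic factors, how deep a flat of fixed codimension can be with respect to several measures at once. For $m\ge 2$ and $q\le d$, the largest depth that can be guaranteed for a flat of codimension $m$, simultaneously for $q$ probability measures in $\R^d$, is $1/2-\tilde\Theta_m\big((q/d)^{1/2+1/(2(m-1))}\big)$.

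Equivalently, the center transversal theorem holds with depth $1/2-\eps$ once the dimension reaches $\tilde\Theta_m(q\,\eps^{-2+2/m})$, and not before.

Both bounds come from the discrepancy of halfspaces. For the existence of deep flats we combine it with a Borsuk--Ulam theorem on a product of spheres.
\end{abstract}

\maketitle

\section{Introduction}

The center transversal theorem says that several measures in a space of large enough dimension can be pierced by one flat that is central for all of them. The \emph{depth} of a flat $F$ with respect to a Borel probability measure $\mu$ is the infimum of $\mu(H)$ over the closed halfspaces $H\supseteq F$. Dol'nikov \cite{Dol} and \v{Z}ivaljevi\'c and Vre\'cica \cite{ZV} proved that \textit{if $d\ge q+m-1$, then for any $q$ probability measures in $\R^d$ there is a flat of codimension $m$ whose depth is at least $1/(m+1)$ with respect to each of them}. The case $m=1$ is the ham sandwich theorem, and the case $q=1$ is Rado's centerpoint theorem \cite{Rado}.

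The constant $1/(m+1)$ is optimal when $d=q+m-1$. Blagojevi\'c, Karasev, and Magazinov \cite{BKM} asked for the least dimension in which a larger depth can be required. If the measures vanish on hyperplanes, no flat has depth above $1/2$, so we measure the distance to this value. Let $\delta(d,m,q)$ be the infimum of the numbers $\delta$ such that any $q$ probability measures in $\R^d$ have a common flat of codimension $m$ and depth at least $1/2-\delta$.

For one measure, Magazinov and P\'or \cite{MP} obtained depth $\frac1{m+1}+\frac1{3(m+1)^3}$ when $d>m\ge2$. In \cite{BKM} the same depth is obtained for $q$ measures, in a dimension that is linear in $q$ and $m$. Bukh, Matou\v{s}ek, and Nivasch \cite{BMN} showed that $\delta(d,2,1)\le 1/(4d-2)$, and Bukh and Nivasch \cite{BN} showed that this is sharp for $d=3$. Klartag's theorem on nearly radial marginals \cite{Kla} implies that $\delta(d,m,1)\to0$ for fixed $m$, as noted in \cite{MP}. To our knowledge, the rate of this convergence has not been determined for any $m\ge3$. Our main result gives the rate for every fixed codimension and any number of measures. Throughout the paper,
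\[
\gamma=\frac12+\frac1{2(m-1)}=\frac{m}{2(m-1)}.
\]

\begin{theorem}\label{thm:main}
For every $m\ge2$ there are constants $c_m,C_m>0$ such that, for all $d\ge m$ and $1\le q\le d$,
\[
c_m\left(\frac{q}{d\log d}\right)^{\gamma}\le\delta(d,m,q)\le C_m\left(\frac qd\right)^{\gamma}\log^{13}d.
\]
\end{theorem}

Solving for $d$ answers the question about the dimension, up to logarithmic factors.

\begin{corollary}
Fix $m\ge2$ and let $0<\eps<1/2$. The least dimension in which any $q$ probability measures have a common flat of codimension $m$ and depth at least $1/2-\eps$ is $q\,\eps^{-2+2/m}$, up to factors polylogarithmic in $q/\eps$.
\end{corollary}

\begin{remark}
For $q=1$, the formula for the depth of centerflats conjectured in \cite{BMN} corresponds to an error of order $1/d$. Theorem \ref{thm:main} agrees with that exponent for $m=2$. For $m\ge3$ the true error is larger; for instance, it is $d^{-3/4+o(1)}$ in codimension three. We have not optimized the power of the logarithm. Because of it, our upper bound says nothing when $d$ is a constant multiple of $q$, which is the range treated in \cite{BKM}.
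\end{remark}

Our starting point is the work of Lopez and Sober\'on \cite{LS}. They showed that the second-order term in Tverberg's theorem with tolerance is governed by the discrepancy of halfspaces. They also gained in the exponent by working in the small dimension in which their ranges are parametrized, instead of the ambient dimension. We apply these ideas to flats. The halfspaces bounded by a hyperplane through a flat of codimension $m$ form a sphere of dimension $m-1$, and $\gamma$ is the exponent of their normalized discrepancy. The main difference is that we have no coloring to choose, only a projection. Topology has to do the work of the coloring.

\section{Notation and results from discrepancy theory}

All constants, including those in $O(\cdot)$, may depend on $m$ but on nothing else. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $B_\infty$ for the unit ball of the maximum norm $\|\cdot\|_\infty$. A \emph{cube of radius $\rho$} is a translate of $\rho B_\infty$. Note that $1/2<\gamma\le1$.

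\subsection{Discrepancy and entropy}

The open halfspaces of $\R^m$ bounded by hyperplanes through the origin have shatter function $O(n^{m-1})$. For $m\ge 3$, Matou\v{s}ek's theorem bounds their discrepancy on $n$ points by $O(n^{1-\gamma})$. Repeated halving turns this into the following statement; see \cite{MWW} and \cite[Chapter 5]{MatBook}. For $m=2$ it is enough to take quantiles of the angle.

\begin{theorem}[Matou\v{s}ek 1995 \cite{Mat}]\label{thm:mat}
Let $\nu$ be a finitely supported probability measure on $\R^m$ and let $0<\eps<1$. There is a multiset of $O(\eps^{-1/\gamma})$ points whose uniform measure differs from $\nu$ by at most $\eps$ on every set $\{u:\ip\theta u>0\}$.
\end{theorem}

For a finite set $\Theta\subset S^{m-1}$ with $|\Theta|\ge2$, let
\[
K=\conv\big\{(\sgn\ip\theta u)_{\theta\in\Theta}:u\in\R^m\big\}\subseteq[-1,1]^\Theta .
\]
This convex set is symmetric about the origin.

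\begin{corollary}\label{cor:entropy}
For all $\beta\ge0$ and $r>0$, the set $\beta K$ can be covered by at most $\exp\big(C(\beta/r)^{1/\gamma}\log|\Theta|\big)$ cubes of radius $r$.
\end{corollary}

\begin{proof}
One cube is enough if $\beta\le r$. Otherwise, Theorem \ref{thm:mat} shows that each point of $K$ is within $r/\beta$ of an average of $O((\beta/r)^{1/\gamma})$ sign vectors. There are only $O(|\Theta|^m)$ sign vectors.
\end{proof}

\subsection{Isotropic measures}

A probability measure $\mu$ on $S^{D-1}$ is \emph{isotropic} if $\int xx^\top d\mu=I/D$.

\begin{theorem}[Forster 2002 \cite{For}]\label{thm:forster}
Let $X\subset\R^D$ be a finite set of at least $D$ vectors, any $D$ of which are linearly independent. There is an invertible matrix $A$ such that the uniform measure on the vectors $Ax/|Ax|$, $x\in X$, is isotropic.
\end{theorem}

The next statement is the geometric Brascamp--Lieb inequality \cite{Bar, BCCT}, applied to the orthogonal projections $\Gamma\mapsto\Gamma xx^\top$ of $\R^{m\times D}$ with weights $D\mu(\{x\})$.

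\begin{theorem}\label{thm:bl}
Let $\mu$ be a finitely supported isotropic measure on $S^{D-1}$, and let $\Gamma$ be an $m\times D$ matrix with independent standard Gaussian entries. For any bounded measurable functions $f_x:\R^m\to\R$,
\[
\E\exp\left(D\int f_x(\Gamma x)\,d\mu(x)\right)\le\exp\left(D\int\log\E\, e^{f_x(\Gamma x)}\,d\mu(x)\right).
\]
\end{theorem}

\section{Odd maps and sets of small entropy}

The Borsuk--Ulam theorem can only make a limited number of odd functions vanish. The first lemma says that, on a set of entropy $H$, it takes only $O(H)$ equations to force all coordinates to be small. The use of the Johnson--Lindenstrauss lemma for such a purpose appears, for Hilbert norms, in the work of Cohen, DeVore, Petrova, and Wojtaszczyk \cite{CDPW}.

\begin{lemma}\label{lem:sketch}
Suppose that $Y\subset\R^M$ is covered by at most $e^H$ cubes of radius $\rho$, where $H\ge1$. There is an odd continuous map $F:\R^M\to\R^k$, with $k=O(H)$, such that every $y\in Y$ with $F(y)=0$ satisfies $\|y\|_\infty\le41\rho\log(3M)$.
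\end{lemma}

\begin{proof}
Define $\psi:\R^M\to\R^M$ by $\psi(y)_j=\sinh(y_j/(40\rho))$. Among the centers of the cubes and their negatives, let $Z$ be the set of those $z$ with $|\psi(z)|\ge\sqrt M$. For $z\in Z$ put $v_z=\psi(z)/|\psi(z)|$.

We have $|\sinh(t+h)-\sinh t|\le(e^{|h|}-1)(|\sinh t|+1)$. Hence, if $z,z'\in Z$ and $\|z-z'\|_\infty\le4\rho$, then
\[
|\psi(z)-\psi(z')|\le0.11\big(|\psi(z)|+\sqrt M\big)\le0.22\,|\psi(z)|,
\]
and so $\ip{v_z}{v_{z'}}\ge0.9$. By the Johnson--Lindenstrauss lemma \cite{JL}, there is a linear map $R:\R^M\to\R^k$, with $k=O(H)$, that preserves all inner products $\ip{v_z}{v_{z'}}$ up to an additive error of $1/2$. Let
\[
F(y)=\sum_{z\in Z}\max\{0,\,2\rho-\|y-z\|_\infty\}\,Rv_z .
\]
This map is continuous and odd. Suppose that $y\in Y$ and $\|y\|_\infty>41\rho\log(3M)$. The center of a cube containing $y$ belongs to $Z$, so some coefficient in the sum is positive. The vectors $Rv_z$ with positive coefficients have positive inner products with each other and with themselves. Therefore $F(y)\ne0$.
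\end{proof}

For $a=(a_0,\dots,a_L)$ in a product of spheres and $s\in\{\pm1\}^{L+1}$, we write $sa=(s_0a_0,\dots,s_La_L)$. The second lemma is a standard consequence of the method of Fadell and Husseini \cite{FH}. It is close to the version that Guth used for polynomial partitions \cite{Guth}.

\begin{lemma}\label{lem:bu}
Let $N_l=2^lk_l$ for $0\le l\le L$. Let $\Phi_l:S^{N_0}\times\dots\times S^{N_L}\to\R^{k_l}$ be continuous maps such that $\Phi_l$ is odd in $a_l$ and even in each $a_j$ with $j>l$. Then there is a point $a$ such that $\Phi_l(sa)=0$ for all $l$ and all $s$.
\end{lemma}

\begin{proof}
For $J\subseteq\{0,\dots,l-1\}$, let $\Phi_{l,J}(a)$ be the average of $\big(s_l\prod_{j\in J}s_j\big)\Phi_l(sa)$ over all $s$. By Fourier inversion, it is enough to find a common zero of these maps. The map $\Phi_{l,J}$ is a section of $k_l$ copies of a line bundle over $\prod_j\R P^{N_j}$ whose first Stiefel--Whitney class is $x_l+\sum_{j\in J}x_j$. The top Stiefel--Whitney class of the sum of all these bundles is
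\[
\prod_l\prod_J\Big(x_l+\sum_{j\in J}x_j\Big)^{k_l}\in\mathbb F_2[x_0,\dots,x_L]/(x_0^{N_0+1},\dots,x_L^{N_L+1}).
\]
In the lexicographic order with $x_L>\dots>x_0$, the leading monomial of this polynomial is $\prod_lx_l^{N_l}$. The class is therefore nonzero, and the sections have a common zero.
\end{proof}

\section{Deep center transversals}

In this section we prove the upper bound in Theorem \ref{thm:main}.

The plan is to choose a projection to $\R^m$ by applying Lemma \ref{lem:sketch} to the imbalances of a finite net of halfspaces. The obstacle is that the resulting projection may put a lot of mass extremely close to a hyperplane, where the net cannot see it. We therefore add smaller and smaller perturbations, each with its own sphere of parameters. The signs of the perturbations give many candidate projections. We show that there are too few parameters to make all of them degenerate.

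\subsection{Setup}

We may assume that the measures are uniform on finite sets of equal size whose union is in general position and has more than $d$ points. Indeed, any $q$ measures are weak limits of such measures. The flats of depth at least $\alpha>0$ for the approximating measures meet a fixed ball, and any limit of these flats has depth at least $\alpha$ for the original measures.

Let $D=d+1$. Apply Theorem \ref{thm:forster} to the vectors $(p,1)$, where $p$ runs over the union of the sets, and replace each $p$ by the unit vector in the direction of $A(p,1)$. We obtain measures $\mu_1,\dots,\mu_q$ on $S^{D-1}$ whose average $\mu$ is isotropic. Note that $\mu_i\le q\mu$. Set
\[
r=\left(\frac{q\log^8D}{D}\right)^{\gamma},\qquad \tau=\frac rq,\qquad L=\left\lceil\log_2\frac1\tau\right\rceil,\qquad \eta=D^{-L-6}.
\]
We may assume that $D$ is large and $r<1$, since otherwise the claimed bound follows from $\delta\le1/2$. Then $r\ge r^{1/\gamma}$, so
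\begin{equation}\label{eq:tau}
D\tau\ge\log^8D,\qquad 2^L\le\frac{2}{\tau}\le \frac{2D}{\log^8D},\qquad L=O(\log D).
\end{equation}
Let $\Theta$ be a minimal $\eta^{L+1}$-net of $S^{m-1}$, so that $D\le|\Theta|\le e^{O(\log^3D)}$. Let $K\subset\R^\Theta$ be as in Section 2.

For $0\le l\le L$, let $Y_l$ be the set of all $y=(y_1,\dots,y_q)\in(\R^\Theta)^q$ for which there are numbers $\beta_i\in[0,1]$ with
\[
\sum_{i=1}^q\beta_i\le2^{3-l}q\qquad\text{and}\qquad y_i\in\beta_iK+2LrB_\infty\quad\text{for all }i.
\]
To cover $Y_l$, round each $\beta_i$ down to a multiple of $r$. There are at most $(q+1)^{2^{3-l}q/r}$ possible outcomes. For each outcome apply Corollary \ref{cor:entropy} to every block, and use $\beta_i^{1/\gamma}\le\beta_i$. This covers $Y_l$ by $\exp\big(O(2^{-l}qr^{-1/\gamma}\log^3D)\big)$ cubes of radius $(2L+2)r$.

Since $qr^{-1/\gamma}=D/\log^8D$, Lemma \ref{lem:sketch} and \eqref{eq:tau} give odd continuous maps $F_l:(\R^\Theta)^q\to\R^{k_l}$, with $k_l=O(2^{-l}D/\log^5D)$, such that
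\begin{equation}\label{eq:sketch}
y\in Y_l\ \text{ and }\ F_l(y)=0\quad\Longrightarrow\quad\|y\|_\infty=O(r\log^4D).
\end{equation}
Let $N_l=2^lk_l$ and $\mathcal S=S^{N_0}\times\dots\times S^{N_L}$. The dimension of $\mathcal S$ is $O(D/\log^4D)$.

\subsection{A family of projections with few degeneracies}

For $a\in\mathcal S$ and $0\le l\le L$, define
\[
\varphi_l(a)=2^{-l/2}\bigoplus_{\substack{J\subseteq\{0,\dots,l\}\\|J|\text{ odd}}}\ \bigotimes_{j\in J}a_j .
\]
This is a unit vector in a space of dimension at most $\prod_j(N_j+2)\le D^{L+1}$. It depends only on $a_0,\dots,a_l$, and it satisfies $\varphi_l(-a)=-\varphi_l(a)$ and $|\varphi_l(a)-\varphi_l(a')|\le\sum_j|a_j-a_j'|$. Moreover,
\[
\ip{\varphi_l(sa)}{\varphi_l(a)}=2^{-l-1}\Big(\prod_{j\le l}(1+s_j)-\prod_{j\le l}(1-s_j)\Big).
\]
Hence the $2^l$ vectors $\varphi_l(sa)$, for $s_0=1$ and $s_1,\dots,s_l\in\{\pm1\}$, are orthonormal.

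Given linear maps $G_l$ from these spaces to $\R^{m\times D}$, define
\[
T_l(a)=\sum_{j=0}^l\eta^j\,G_j\varphi_j(a),
\]
and consider the \emph{slabs}
\[
S_l(a,\theta)=\big\{x\in S^{D-1}:|\ip{\theta}{T_l(a)x}|\le\eta^lD^{-3}\big\}.
\]
We measure how degenerate $T_l(a)$ is by
\[
\eps_l(a)=\max\left\{\mu\Big(\bigcup_{h=1}^pS_l(a,\theta_h)\Big)-\frac{p\tau}2\ :\ p\ge0,\ \theta_1,\dots,\theta_p\in\Theta\right\}\ge0.
\]
Let $W(a)=\sum_{l=0}^L2^l\eps_l(a)$.

\begin{lemma}\label{lem:budget}
The maps $G_l$ can be chosen with Hilbert--Schmidt norm at most $D^{L+2}$, and so that for every $a\in\mathcal S$ the average of $W(sa)$ over all $s$ is at most $1$.
\end{lemma}

\begin{proof}
Let all entries of all the $G_l$ be independent standard Gaussians. The norm bound holds with probability at least $3/4$ by Markov's inequality. Since $\eps_l(-a)=\eps_l(a)$, the average in the statement equals
\[
\Sigma(a)=\sum_{l=0}^L\ \sum_{s_0=1,\ s_1,\dots,s_l=\pm1}\eps_l(sa),
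\]
which has fewer than $2^{L+1}$ terms. Define $\eps_l^+$ and $\Sigma^+$ in the same way, with $D^{-2}$ in place of $D^{-3}$ in the slabs.

Fix $a$. By orthonormality, the matrices $\Gamma_{l,s}=G_l\varphi_l(sa)$ that correspond to the terms of $\Sigma(a)$ are independent standard Gaussian matrices. Reveal them one at a time, in order of increasing $l$. Given the matrices that precede $\Gamma_{l,s}$, whether a unit vector $x$ lies in one of the wider slabs of $T_l(sa)$ depends only on $\Gamma_{l,s}x$. For each $\theta$ this has probability at most $D^{-2}$.

Let $U$ be the union of the wider slabs for $p$ fixed directions. Theorem \ref{thm:bl}, applied to indicator functions, gives the conditional bound
\[
\E\, e^{D\mu(U)}\le\exp\big(D(e-1)pD^{-2}\big)\le e^{2p/D}.
\]
We sum over all choices of directions and use \eqref{eq:tau}. Still conditionally, we get
\[
\E\, e^{D\eps_l^+(sa)}\le\sum_{p\ge0}\left(|\Theta|\,e^{-D\tau/2+2/D}\right)^p\le2 .
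\]
Therefore $\Pr[\Sigma^+(a)>1]\le2^{2^{L+1}}e^{-D}\le e^{-D/2}$.

Take an $\eta^{L+1}$-net of $\mathcal S$ for the metric $\sum_j|a_j-a_j'|$. We can choose it with $\exp(O(\dim\mathcal S\cdot\log^3D))=e^{O(D/\log D)}$ points. With positive probability, the norm bound holds and $\Sigma^+\le1$ on the whole net. Suppose this happens, and let $a'$ be a net point closest to $a$. Then, for all $l$ and $s$,
\[
\|T_l(sa)-T_l(sa')\|\le2D^{L+2}\eta^{L+1}\le\eta^lD^{-3}.
\]
Each slab for $sa$ is thus contained in the corresponding wider slab for $sa'$, and $\Sigma(a)\le\Sigma^+(a')\le1$.
\end{proof}

We fix such maps $G_l$. They satisfy
\begin{equation}\label{eq:norms}
\|T_l(a)\|\le2D^{L+2},\qquad\|T_{l+1}(a)-T_l(a)\|\le\eta^lD^{-4}.
\end{equation}
Let $\xi$ be uniformly distributed in the ball of radius $\eta^{L+1}$ about the origin of $\R^m$. Define $g_l:\mathcal S\to(\R^\Theta)^q$ by
\[
g_l(a)_{i,\theta}=\int\E_\xi\,\sgn\ip{\theta}{T_l(a)x+\xi}\,d\mu_i(x).
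\]
This map is continuous, it satisfies $g_l(-a)=-g_l(a)$, and each of its $q$ blocks $g_l(a)_i$ lies in $K$.

\begin{lemma}\label{lem:increment}
For $l<L$ and $a\in\mathcal S$ there are numbers $b_1,\dots,b_q\ge0$ with $\sum_ib_i\le4q\,\eps_l(a)$ such that
\[
g_{l+1}(a)_i-g_l(a)_i\in b_iK+2rB_\infty\qquad\text{for all }i.
\]
\end{lemma}

\begin{proof}
Start with $U=\emptyset$. As long as some $\theta\in\Theta$ has $\mu(S_l(a,\theta)\setminus U)>\tau$, add this slab to $U$. If the process stops after $p$ steps, then $\mu(U)\ge p\tau$, so $\mu(U)\le2(\mu(U)-p\tau/2)\le2\eps_l(a)$. Put $b_i=2\mu_i(U)$.

Split the integral that defines $g_{l+1}(a)_i-g_l(a)_i$ into the part over $U$ and the rest. The first part lies in $\mu_i(U)(K-K)=b_iK$. By \eqref{eq:norms}, the coordinate $\theta$ of the integrand vanishes outside $S_l(a,\theta)$. Hence this coordinate of the second part has absolute value at most $2\mu_i(S_l(a,\theta)\setminus U)\le2q\tau=2r$.
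\end{proof}

\subsection{Finding the flat}

We can now prove the upper bound.

\begin{theorem}\label{thm:upper}
For $d\ge m\ge2$ and $1\le q\le d$, we have $\delta(d,m,q)=O\big((q/d)^\gamma\log^{13}d\big)$.
\end{theorem}

\begin{proof}
For a function $f$ on $\mathcal S$, let $\E_lf(a)$ be the average of $f(sa)$ over all $s$ with $s_0=\dots=s_{l-1}=1$. In particular $\E_{L+1}f=f$. Put
\[
\Delta_l=\E_{l+1}g_L-\E_lg_L .
\]
Equivalently, $\Delta_l(a)$ is the average of $s_l\,g_L(sa)$ over all $s$ with $s_0=\dots=s_{l-1}=1$. Thus $\Delta_l$ is odd in $a_l$ and even in the later variables. Since $g_L(-a)=-g_L(a)$, we have $\E_0g_L=0$, and so $g_L=\sum_{l=0}^L\Delta_l$.

By Lemma \ref{lem:bu}, there is a point $a$ such that $F_l(\Delta_l(sa))=0$ for all $l$ and all $s$. Lemma \ref{lem:budget} gives $\E_0W(a)\le1$. The value of $\E_lW$ is the mean of the two values of $\E_{l+1}W$ that correspond to the two signs of $a_l$. Choosing these signs one at a time, we may replace $a$ by some $sa$ so that
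\begin{equation}\label{eq:path}
\E_lW(a)\le1\qquad\text{for }0\le l\le L+1 .
\end{equation}

We claim that $\Delta_l(a)\in Y_l$ for every $l$. Each block of $\Delta_l(a)$ is an average of points of $K$, so it lies in $K$. This proves the claim for $l=0$. For $l\ge1$, the map $g_{l-1}$ does not depend on $a_l$. Hence $\Delta_l(a)$ is the average of
\[
s_l\sum_{j=l-1}^{L-1}\big(g_{j+1}(sa)-g_j(sa)\big)
\]
over all $s$ with $s_0=\dots=s_{l-1}=1$. We apply Lemma \ref{lem:increment} to each term and use that $K$ is convex and symmetric. The $i$-th block of $\Delta_l(a)$ then lies in $\beta_iK+2LrB_\infty$, where
\[
\sum_i\beta_i\le4q\sum_{j\ge l-1}\E_l\eps_j(a)\le4q\cdot2^{1-l}\,\E_lW(a)\le2^{3-l}q .
\]
Each block also lies in $K$, so we may replace $\beta_i$ by $\min\{\beta_i,1\}$. This proves the claim. From \eqref{eq:sketch} we obtain
\[
\|g_L(a)\|_\infty\le\sum_l\|\Delta_l(a)\|_\infty=O(r\log^5D).
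\]

It remains to pass from $\Theta$ to all directions. By \eqref{eq:path} with $l=L+1$, we have $\eps_L(a)\le2^{-L}\le\tau$. Therefore $\mu(S_L(a,\theta_0))\le2\tau$, and $\mu_i(S_L(a,\theta_0))\le2r$, for all $\theta_0\in\Theta$ and all $i$.

Let $T=T_L(a)$. Given $\theta\in S^{m-1}$, take $\theta_0\in\Theta$ with $|\theta-\theta_0|\le\eta^{L+1}$. By \eqref{eq:norms}, for $x\notin S_L(a,\theta_0)$ and every $\xi$, the numbers $\ip\theta{Tx}$ and $\ip{\theta_0}{Tx+\xi}$ are nonzero and have the same sign. It follows that
\[
\mu_i\{x:\ip\theta{Tx}>0\}\ge\frac12-2r-\frac12\|g_L(a)\|_\infty\ge\frac12-O(r\log^5D).
\]
We may assume that the right side is positive. Then every affine function $p\mapsto\ip{\theta}{TA(p,1)}$ takes both signs on $\R^d$, so $F=\{p:TA(p,1)=0\}$ is a flat of codimension $m$. Any closed halfspace that contains $F$ contains the set where one of these functions is positive. Hence $F$ has depth at least $1/2-O(r\log^5D)$ for each measure. Finally, $r\log^5D=O((q/d)^\gamma\log^{13}d)$.
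\end{proof}

\section{Lower bounds for center transversals}

We now prove the lower bound in Theorem \ref{thm:main}. Alexander \cite{Alex} and Chazelle, Matou\v{s}ek, and Sharir \cite{CMS} showed that well-separated point sets have large halfspace discrepancy. A projection can destroy the separation of some of the points, so we need a version of their bound in which part of the mass is arbitrary.

\begin{lemma}\label{lem:disc}
There is a constant $c>0$ with the following property. Let $0<\rho\le1$, and let $u_1,\dots,u_k\in S^{m-1}$ span lines that make angles at least $\rho$ with each other. Let $\nu$ be a probability measure on $S^{m-1}$ that has at least $9/10$ of its mass within distance $c\rho$ of $\{u_1,\dots,u_k\}$. Then
\[
\sup_{\theta\in S^{m-1}}\left|\int\sgn\ip\theta u\,d\nu(u)\right|\ge c\sqrt{\rho/k}.
\]
\end{lemma}

\begin{proof}
Let $Q=\lceil\Lambda/\rho^2\rceil$ for a large constant $\Lambda$, and let $t\in[Q,2Q]$ be an odd integer. Consider
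\[
f(u)=\sum_j\ip{u_j}u^t=\Big\langle\sum_ju_j^{\otimes t},\,u^{\otimes t}\Big\rangle,\qquad u\in S^{m-1}.
\]
At most one of the lines makes an angle smaller than $\rho/2$ with the line through $u$. For $h\ge1$, a volume argument shows that $O(h^{m-1})$ of them make an angle in $[h\rho/2,(h+1)\rho/2)$ with it. Since $\cos\phi\le e^{-\phi^2/2}$ on $[0,\pi/2]$, each of these contributes at most $e^{-\Lambda h^2/8}$ in absolute value. For large $\Lambda$, their total contribution over all $h\ge 1$ is at most $0.01$.

Thus $|f|\le1.01$ everywhere. If $c$ is small in terms of $\Lambda$, we also have $f\ge0.98$ within distance $c\rho$ of each $u_j$. Hence $\int f\,d\nu\ge1/2$. On the other hand, $|\sum_ju_j^{\otimes t}|^2=\sum_jf(u_j)\le2k$. The Cauchy--Schwarz inequality gives $|\int u^{\otimes t}d\nu|^2\ge1/(8k)$.

For $\theta$ uniform on the sphere, the expected value of $\sgn\ip\theta u\sgn\ip\theta v$ is
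\[
\frac2\pi\arcsin\ip uv=\sum_{t\text{ odd}}\alpha_t\ip uv^t,\qquad\alpha_t=\Omega(t^{-3/2}).
\]
Therefore
\[
\E_\theta\left(\int\sgn\ip\theta u\,d\nu\right)^2=\sum_{t\text{ odd}}\alpha_t\left|\int u^{\otimes t}d\nu\right|^2\ge\frac1{8k}\sum_{\substack{Q\le t\le2Q\\t\text{ odd}}}\alpha_t=\Omega\left(\frac\rho k\right).\qedhere
\]
\end{proof}

The measures in our example are unions of small balls with random centers. There are too many centers for any one projection to pair them up.

\begin{theorem}\label{thm:lower}
For $d\ge m\ge2$ and $1\le q\le d$, we have $\delta(d,m,q)=\Omega\big((q/(d\log d))^\gamma\big)$.
\end{theorem}

\begin{proof}
Let $n_0=\lceil C_1(d/q)\log d\rceil$, $n=qn_0$, and $\rho=c_0n_0^{-1/(m-1)}$. Here $c_0$ is a small constant and $C_1$ is a large constant, chosen in this order. Take independent standard Gaussian points $x_{ij}\in\R^d$ for $1\le i\le q$ and $1\le j\le n_0$. Let $\mu_i$ be the average over $j$ of the uniform probability measures on the balls $B_{ij}$ with center $x_{ij}$ and radius $n^{-3}$.

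Since $n\ge d$, the standard bound on the norm of a Gaussian matrix shows that, with probability at least $1-e^{-n/2}$,
\begin{equation}\label{eq:op}
\sum_{i,j}\ip v{x_{ij}}^2\le9n\qquad\text{for all unit vectors }v.
\end{equation}

Every flat of codimension $m$ has the form $\{x:Px=z\}$, where $P$ is an $m\times d$ matrix with orthonormal rows. Take a net for the pairs $(P,z)$ with $|z|\le10$, with mesh $n^{-4}$ in each of the two components. We can choose it with $n^{O(d)}$ elements.

For a pair $(P_0,z_0)$ in the net, the vectors $y_{ij}=P_0x_{ij}-z_0$ are independent Gaussians with mean $-z_0$ and identity covariance. Call $(i,j)$ \emph{bad} if $|y_{ij}|<1/n$, or if the line spanned by $y_{ij}$ makes an angle smaller than $\rho$ with the line spanned by $y_{ij'}$ for some $j'<j$. Call it \emph{good} otherwise.

The direction of $y_{ij}$ has bounded density on $S^{m-1}$. Given all the earlier vectors, the probability that $(i,j)$ is bad is therefore $O(n^{-m}+n_0\rho^{m-1})$, which is at most $2^{-20}$ by the choice of the constants. The probability of having at least $n/10$ bad pairs is then at most $2^n\cdot2^{-2n}$. For large $C_1$ we have $n^{O(d)}2^{-n}<1/4$. Hence we can fix the points $x_{ij}$ so that \eqref{eq:op} holds and every element of the net has fewer than $n/10$ bad pairs.

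Let $F=\{x:Px=z\}$. Suppose first that $|z|>10$, and put $v=P^\top z/|z|$. The halfspace $\{x:\ip vx\ge|z|\}$ contains $F$, and by \eqref{eq:op} it meets at most $n/9$ of the balls. Thus $F$ has depth at most $1/9$ for some $\mu_i$.

Suppose now that $|z|\le10$, and let $(P_0,z_0)$ be a nearby element of the net. For some $i$, at least $9n_0/10$ of the pairs $(i,j)$ are good. The corresponding vectors $u_j=y_{ij}/|y_{ij}|$ span lines that make angles at least $\rho$ with each other. By \eqref{eq:op} we have $|x_{ij}|\le3\sqrt n$, so
\[
|(Px-z)-y_{ij}|\le5n^{-3}\qquad\text{for all }x\in B_{ij}.
\]
If $(i,j)$ is good, the direction of $Px-z$ is therefore within $10n^{-2}$ of $u_j$. For large $C_1$ this is at most $c\rho$, where $c$ is the constant of Lemma \ref{lem:disc}.

Apply that lemma to the distribution $\nu$ of $(Px-z)/|Px-z|$ under $\mu_i$. Since $\mu_i$ vanishes on hyperplanes, the halfspace $\{x:\ip\theta{Px-z}\ge0\}$ has measure $\frac12+\frac12\int\sgn\ip\theta u\,d\nu$. Replacing $\theta$ by $-\theta$ if necessary, we find a closed halfspace that contains $F$ and whose $\mu_i$-measure is at most
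\[
\frac12-\Omega\left(\sqrt{\rho/n_0}\right)=\frac12-\Omega(n_0^{-\gamma}).
\]
Since $n_0=O((d/q)\log d)$, this finishes the proof.
\end{proof}

Theorems \ref{thm:upper} and \ref{thm:lower} together give Theorem \ref{thm:main}.

\begin{thebibliography}{BCCT08}

\bibitem[Ale90]{Alex} R. Alexander, \emph{Geometric methods in the study of irregularities of distribution}, Combinatorica 10 (1990), 115--136.

\bibitem[Bar98]{Bar} F. Barthe, \emph{On a reverse form of the Brascamp--Lieb inequality}, Invent. Math. 134 (1998), 335--361.

\bibitem[BCCT08]{BCCT} J. Bennett, A. Carbery, M. Christ, and T. Tao, \emph{The Brascamp--Lieb inequalities: finiteness, structure and extremals}, Geom. Funct. Anal. 17 (2008), 1343--1415.

\bibitem[BKM18]{BKM} P. V. M. Blagojevi\'c, R. Karasev, and A. Magazinov, \emph{A center transversal theorem for an improved Rado depth}, Discrete Comput. Geom. 60 (2018). arXiv:1606.08225.

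\bibitem[BMN10]{BMN} B. Bukh, J. Matou\v{s}ek, and G. Nivasch, \emph{Stabbing simplices by points and flats}, Discrete Comput. Geom. 43 (2010), 321--338.

\bibitem[BN12]{BN} B. Bukh and G. Nivasch, \emph{Upper bounds for centerlines}, J. Comput. Geom. 3 (2012), 20--30.

\bibitem[CMS95]{CMS} B. Chazelle, J. Matou\v{s}ek, and M. Sharir, \emph{An elementary approach to lower bounds in geometric discrepancy}, Discrete Comput. Geom. 13 (1995), 363--381.

\bibitem[CDPW22]{CDPW} A. Cohen, R. DeVore, G. Petrova, and P. Wojtaszczyk, \emph{Optimal stable nonlinear approximation}, Found. Comput. Math. 22 (2022), 607--648.

\bibitem[Dol92]{Dol} V. L. Dol'nikov, \emph{A generalization of the ham sandwich theorem}, Math. Notes 52 (1992), 771--779.

\bibitem[FH88]{FH} E. Fadell and S. Husseini, \emph{An ideal-valued cohomological index theory with applications to Borsuk--Ulam and Bourgin--Yang theorems}, Ergodic Theory Dynam. Systems 8* (1988), 73--85.

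\bibitem[For02]{For} J. Forster, \emph{A linear lower bound on the unbounded error probabilistic communication complexity}, J. Comput. System Sci. 65 (2002), 612--625.

\bibitem[Gut15]{Guth} L. Guth, \emph{Polynomial partitioning for a set of varieties}, Math. Proc. Cambridge Philos. Soc. 159 (2015), 459--469.

\bibitem[JL84]{JL} W. B. Johnson and J. Lindenstrauss, \emph{Extensions of Lipschitz mappings into a Hilbert space}, Contemp. Math. 26 (1984), 189--206.

\bibitem[Kla10]{Kla} B. Klartag, \emph{On nearly radial marginals of high-dimensional probability measures}, J. Eur. Math. Soc. 12 (2010), 723--754.

\bibitem[LS26]{LS} A. Lopez and P. Sober\'on, \emph{Discrepancy theory, Tverberg's theorem, and regression depth} (2026). arXiv:2609.24775.

\bibitem[MP18]{MP} A. Magazinov and A. P\'or, \emph{An improvement on the Rado bound for the centerline depth}, Discrete Comput. Geom. 59 (2018). arXiv:1603.01641.

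\bibitem[Mat95]{Mat} J. Matou\v{s}ek, \emph{Tight upper bounds for the discrepancy of half-spaces}, Discrete Comput. Geom. 13 (1995), 593--601.

\bibitem[Mat99]{MatBook} J. Matou\v{s}ek, \emph{Geometric discrepancy: an illustrated guide}, Springer, 1999.

\bibitem[MWW93]{MWW} J. Matou\v{s}ek, E. Welzl, and L. Wernisch, \emph{Discrepancy and approximations for bounded VC-dimension}, Combinatorica 13 (1993), 455--466.

\bibitem[Rad46]{Rado} R. Rado, \emph{A theorem on general measure}, J. London Math. Soc. 21 (1946), 291--300.

\bibitem[\v{Z}V90]{ZV} R. T. \v{Z}ivaljevi\'c and S. T. Vre\'cica, \emph{An extension of the ham sandwich theorem}, Bull. London Math. Soc. 22 (1990), 183--186.

\end{thebibliography}

\end{document}
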